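\documentclass[12pt]{article}
\usepackage{amssymb}

\title{A Baire category theorem for minimal types and Buechler's dichotomy beyond superstability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subclaim}[theorem]{Subclaim}

\def\proof{\noindent\textbf{Proof:} }
\def\qed{\hfill$\Box$\medskip}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\CC{{\cal C}}
\def\YY{{\cal Y}}
\def\OO{{\cal O}}

\begin{document}
\maketitle

\begin{abstract}
We prove a trichotomy for minimal types in an arbitrary countable stable theory: such a type is
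locally modular, or has Morley rank 1, or is a limit of trivial minimal types that witness the
dimensional order property. Thus Buechler's dichotomy holds in every countable stable theory with
NDOP. Moreover, in any countable stable theory, every infinite definable set contains a strongly
minimal set or a locally modular minimal type. These results come from a Baire category theorem for
the closure of a non-orthogonality class of minimal types.
\end{abstract}

\section{Introduction}

Buechler's dichotomy [B] states that a minimal type in a superstable theory is locally modular or
has Morley rank 1. It fails in stable theories. If $K$ is a saturated separably closed field of
characteristic $\ell$ and finite non-zero degree of imperfection, then $\bigcap_n K^{\ell^n}$ is a
field of $U$-rank 1 whose generic type has no ordinal Morley rank. The theory of $K$ has the
dimensional order property (DOP) [CCSSW], and it has many other minimal types (see also [CW]). The
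aim of this paper is to show that every failure of the dichotomy in a countable stable theory has
these features. We prove that if $p$ is a minimal type in such a theory $T$, then one of the
following holds (Theorem \ref{trichotomy}):

\medskip
\noindent 1) $p$ is locally modular;\\
2) $p$ has Morley rank 1;\\
3) every formula of $p$ belongs to a trivial minimal type, and these trivial types witness that $T$
has DOP.
\medskip

So superstability in Buechler's theorem can be replaced by NDOP, or by the absence of trivial
minimal types. With no hypothesis beyond countability and stability, we obtain that $T$ has a
trivial minimal type, or interprets an infinite abelian group, or interprets a strongly minimal set.

The closest earlier result we know of is Shami's trichotomy [S0], which rests on his dichotomy in
[S1]. For a minimal type $p$ in a countable nfcp theory, it gives a $p$-internal strongly minimal
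set, or a $p$-internal infinite definable 1-based group of finite $D$-rank, unless the $p$-internal
types are essentially 1-based. The last condition is a weakening of 1-basedness expressed in the
forking topology. Our theorem needs no nfcp, and its first alternative is local modularity itself.
Buechler's theorem has been extended to regular types in superstable NOTOP theories by Hrushovski and
Shelah [HS], and to types of $D$-rank 1 in simple theories by Shami [S2]. Both extensions assume that
the type has an ordinal rank. The new case here is the one in which no formula of $p$ need be ranked.

As in [S0] and [S1], the proof is by Baire category, although we only use the Stone topology. Suppose
1) and 2) fail. A variant of Buechler's argument shows that each neighbourhood of $p$ contains a type
interalgebraic with $p^{(4)}$. Inside this type we find a curve whose geometry looks trivial to all
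formulas in a given number of variables. This is the main step (Lemma \ref{twist}). It uses
Hrushovski's pseudolinearity theorem and ends with a canonical base computation of the kind familiar
from 1-based groups [HP]. The curve is again non-orthogonal to $p$, so the process can be repeated,
and a generic limit is trivial. The constructions of minimal types by successive approximation in
[CCSSW] and [CW] are the prototype for this. We do not obtain an analogue for simple theories or for
uncountable languages.

The reader is expected to know the basics of stability theory, for which we refer to [P] and [Sh].
Throughout, $T$ is a complete stable theory in a countable language $L$, and $\CC=\CC^{eq}$ is a large
saturated model. Sets of parameters are small, and ``definable'' allows parameters.

\section{Preliminaries}

The letters $p,q,s,t$ denote global types, and a type over a model is identified with its global
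non-forking extension. We say that $p$ is \emph{based on} $A$ if $Cb(p)\subseteq dcl(A)$. Every type
is based on a countable set. We write $(p|A)^\CC$ for the set of realizations of $p|A$, $p^{(n)}$ for
the $n$-th Morley power of $p$, and $X\in p$ if $p$ contains a formula defining the set $X$.

A non-algebraic type $p$ based on $A$ is \emph{minimal} if it is the only non-algebraic global
extension of $p|A$. Then $acl$ over $A$ is a pregeometry on $(p|A)^\CC$. We call $p$ \emph{trivial} or
\emph{locally modular} if this pregeometry is so; these notions do not depend on $A$. The following
facts are standard (see [P, Chapters 1 and 2] and [Sh, Chapter V]).

\begin{fact}\label{standard}
1) $Cb(p)$ is contained in the definable closure of any infinite Morley sequence of $p$ over a set on
which $p$ is based.

\noindent 2) Let $p,q$ be minimal and non-orthogonal. Over some countable set, a realization of $p$ is
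interalgebraic with a realization of $q$. If one of $p,q$ is locally modular, or has Morley rank 1,
then so does the other. Moreover, some finite Morley sequences of $p$ and of $q$ over $Cb(p)\cup Cb(q)$
are dependent over that set.

\noindent 3) Let $M\prec N$, $t\in S(N)$ and $\sigma\in Aut(\CC/M)$, with $\sigma(N)\ind_M N$. Then $t$
is orthogonal to $M$ iff $t$ is orthogonal to $\sigma(t)$.
\end{fact}

\begin{definition}\em
$T$ has \emph{DOP} if there are $\aleph_1$-saturated models $M_0\prec M_1,M_2$ with
$M_1\ind_{M_0}M_2$, and a non-algebraic type over the $\aleph_1$-prime model over $M_1\cup M_2$ that is
orthogonal to both $M_1$ and $M_2$. Otherwise $T$ has \emph{NDOP}.
\end{definition}

For countable non-superstable theories this is Shelah's definition [Sh, Chapter X, Section 2]. By
Buechler's theorem, these are the only theories for which we shall prove DOP.

\begin{definition}\em
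Let $p$ be minimal and based on $B=acl(B)$. A \emph{plane curve} in $p$ is a minimal global type
$H(x,y)$ whose restriction to each of $x$ and $y$ is $p$. Its \emph{rank over} $B$ is $U(Cb(H)/B)$.
\end{definition}

The next fact includes Hrushovski's pseudolinearity theorem ([H0]; see [P, Chapter 5, Section 3]).

\begin{fact}\label{pseudolinear}
Let $p$ be minimal and based on $B=acl(B)$. If $p$ is locally modular, every plane curve in $p$ has
rank at most 1 over $B$. Otherwise there are plane curves in $p$ of arbitrarily large finite rank over
$B$.
\end{fact}

For the next three statements, $p$ is minimal and based on $B=acl(B)$.

\begin{remark}\label{code}\em
Let $H$ be a plane curve in $p$. There are a finite tuple $e\in acl(B\cup (p|B)^\CC)$, interdefinable
with $Cb(H)$ over $B$, and a formula $C(x,y,z)\in L(B)$ with the following properties. Each set
$C(a,\CC,e')$ is finite, and $H$ is the only non-algebraic global type containing $C(x,y,e)$ whose two
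coordinates extend $p|B$. We call $e$ a \emph{code} of $H$.
\end{remark}

\proof Take a formula of $H$ over $B\cup Cb(H)$ that has boundedly many solutions in $y$ for each $x$.
A non-algebraic global type that contains it, and whose first coordinate extends $p|B$, has first
coordinate $p$. So there are only finitely many such types. Among them only $H$ extends
$H|(B\cup Cb(H))$. Hence some formula $C(x,y,e)$ with $e\in Cb(H)$ singles out $H$, and we may build
the bound on the number of solutions into $C$. An automorphism fixing $Be$ then fixes $H$. Finally,
$e\in acl(B\cup (p|B)^\CC)$ by Fact \ref{standard}(1).\qed

\begin{remark}\label{coordinates}\em
Let $e\in acl(B\cup (p|B)^\CC)$ and $k\leq U(e/B)$. There is a finite tuple $\bar c$ from $(p|B)^\CC$
such that $e$ is interalgebraic over $B\bar c$ with $k$ independent realizations of $p|B\bar c$.
\end{remark}

\proof Let $e\in acl(B\bar d)$, where $\bar d$ is a Morley sequence of $p$ over $B$. Let $\bar d'$ be a
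maximal subtuple that is independent from $e$ over $B$. The remaining entries of $\bar d$ are algebraic
over $B\bar d'e$, and there are $U(e/B)$ of them. Let $\bar c$ consist of $\bar d'$ and all but $k$ of
the remaining entries.\qed

\begin{lemma}\label{interpolation}
Let $H$ be a plane curve in $p$ of rank $d$ over $B$, with code $h$. Let $E\supseteq B$ satisfy
$h\ind_B E$. Let $m\leq d$, let $z_1,\dots,z_m\in E$ be independent realizations of $p|B$, and let
$(z_i,w_i)\models H|Bh$ for each $i$. Then $w_1,\dots,w_m$ are independent realizations of $p|E$, and
$U(h/E\bar w)=d-m$.
\end{lemma}

\proof The pairs $(z_i,w_i)$ form a Morley sequence of $H$ over $Bh$. Let $B_i$ be the union of $B$ and
the first $i-1$ pairs. If $h\notin acl(B_i)$, then $H$ is not based on $acl(B_i)$. So
$U(z_iw_i/B_i)=2$, while $U(z_iw_i/B_ih)=1$. By the Lascar equalities,
$U(h/B_{i+1})=U(h/B_i)-1$. Therefore $U(h/B\bar z\bar w)=d-m$ and $U(\bar w/B\bar z)=m$. As
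$\bar w\in acl(B\bar zh)$, we have $h\bar w\ind_{B\bar z}E$, and the lemma follows.\qed

Morley products are not continuous in general, but they are continuous at minimal types.

\begin{lemma}\label{continuity}
Let $s_1,\dots,s_m$ be minimal types based on $A_1,\dots,A_m$ respectively, and let
$\gamma\in s_1\otimes\dots\otimes s_m$. There are sets $X_i\in s_i|A_i$ such that
$\gamma\in t_1\otimes\dots\otimes t_m$ for all non-algebraic $t_1,\dots,t_m$ with $X_i\in t_i$.
\end{lemma}

\proof We use induction on $m$, the case $m=0$ being trivial. Let $\gamma'(x_1,\dots,x_{m-1})$ define
the set of $\bar b$ such that $\gamma(\bar b,x_m)\in s_m$. Then
$\gamma'\in s_1\otimes\dots\otimes s_{m-1}$. If $\gamma'(\bar b)$ holds, only finitely many realizations
of $s_m|A_m$ satisfy $\neg\gamma(\bar b,x_m)$. By compactness there is $X_m\in s_m|A_m$ such that
$\neg\gamma(\bar b,x_m)$ has finitely many solutions in $X_m$ whenever $\gamma'(\bar b)$ holds. For such
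$\bar b$, the formula $\gamma(\bar b,x_m)$ belongs to every non-algebraic $t_m$ containing $X_m$. Now
apply the induction hypothesis to $\gamma'$.\qed

\section{Curves near a non locally modular type}

In this section $p$ is a minimal type that is not locally modular. Take a plane curve in $p$ of rank at
least 2 and apply Remark \ref{coordinates} to its code, with $k=2$. We get a countable set
$B_0=acl(B_0)$ on which $p$ is based, and a type $F(x,u,v,y)$ based on $B_0$, with the following
property. For any $B=acl(B)\supseteq B_0$ and $(x,u,v,y)\models F|B$:

\medskip
\noindent $(*)$ $x,u,v$ are independent realizations of $p|B$, and $stp(xy/Buv)$ is a plane curve in $p$
whose canonical base is interalgebraic over $B$ with $(u,v)$.
\medskip

In particular $U(xuvy/B)=3$, and $x$ and $y$ are interalgebraic over $Buv$. By Lemma
\ref{interpolation}, $x$ and $y$ are independent over $B$. We fix $B_0$ and $F$.

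\begin{lemma}\label{counting}
Let $q$ be a minimal type based on a countable set $B$. If some infinite definable set $X$ is contained
in $acl(B\cup (q|B)^\CC)$, then $RM(q)=1$.
\end{lemma}

\proof Over a countable set containing $B$, there are only countably many types of finite tuples from
$(q|B)^\CC$, since each entry is either algebraic or generic over the preceding ones. So there are only
countably many types in $X$ over any countable set. Hence $X$ has ordinal Morley rank and contains a
strongly minimal set $D$. A generic element of $D$ is algebraic over $B$ and realizations of $q|B$.
Thus the generic type of $D$ is non-orthogonal to $q$, and $RM(q)=1$.\qed

The next lemma is modelled on the proof of Buechler's dichotomy.

\begin{lemma}\label{embedding}
Assume $RM(p)\neq 1$. Let $X$ be a definable set that belongs to a minimal type $q$ non-orthogonal to
$p$. Then every countable set is contained in a countable set $B=acl(B)\supseteq B_0$ such that some
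$b\in X$ is interalgebraic over $B$ with four independent realizations of $p|B$.
\end{lemma}

\proof Choose a countable set $B_1=acl(B_1)$ that contains the given set, $B_0$, $Cb(q)$ and parameters
for $X$, and over which realizations of $q$ are interalgebraic with realizations of $p$. Put
$Q=(q|B_1)^\CC$. The type $q$ is not locally modular, and $RM(q)\neq 1$. Let $H$ be a plane curve in
$q$ of rank at least 4 over $B_1$. Take $e$ and $C$ as in Remark \ref{code}, and let $r=tp(e/B_1)$.

Distinct realizations $e',e''$ of $r$ are codes of distinct curves. So
$C(x,y,e')\wedge C(x,y,e'')$ has only finitely many solutions in $Q^2$. By compactness there is
$X_0\in q|B_1$, with $X_0\subseteq X$, such that this formula has only finitely many solutions in
$X_0^2$, for all distinct $e',e''\models r$.

Let $X_1$ be the set of $a\in X_0$ such that $C(a,y,e')$ has a solution in $X_0$ when $e'\models r$ is
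independent from $a$ over $B_1$. Since $r$ is stationary, $X_1$ is $B_1$-definable. It contains $Q$, so
it is infinite. By Lemma \ref{counting} there is $a\in X_1\setminus acl(B_1\cup Q)$. We may assume
$e\ind_{B_1}a$. Choose $b\in X_0$ with $C(a,b,e)$. Then $b\in acl(B_1ae)$.

Suppose $e$ had a conjugate $e'\neq e$ over $B_1ab$. Then $(a,b)$ would be a solution of
$C(x,y,e)\wedge C(x,y,e')$ in $X_0^2$. This would give $a\in acl(B_1ee')\subseteq acl(B_1\cup Q)$, a
contradiction. Hence $e\in dcl(B_1ab)$, and $b$ is interalgebraic with $e$ over $B_1a$. Since
$U(e/B_1a)\geq 4$, we finish by applying Remark \ref{coordinates} to $p$ and $e$ over $acl(B_1a)$.\qed

We now construct curves on which short Morley sequences produce no new points. Large rank alone does
not ensure this. In positive characteristic, the graphs of additive polynomials form families of
unbounded rank, and all of them are closed under addition. We therefore build the family $F$ into the
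curve, and then twist each of the four coordinates independently.

\begin{lemma}\label{twist}
Let $B=acl(B)\supseteq B_0$, and let $b^*$ be interalgebraic over $B$ with four independent realizations
of $p|B$. Let $n\geq 2$. Let $G_1,G_2,H_1,\dots,H_4$ be plane curves in $p$ of rank greater than $n$
over $B$, whose codes $g_1,g_2,h_1,\dots,h_4$ are independent over $B$. Let $\nu$ be the tuple of these
codes, and put $A=acl(B\nu)$. Then $tp(b^*/B)$ has a minimal extension $s$, based on $A$ and
non-orthogonal to $p$, with the following properties.

\noindent a) If $b_1,\dots,b_n$ is a Morley sequence of $s$ over $A$, and $b_0\models s|A$ lies in
$acl(Bb_1\dots b_n)$, then $b_0\in acl(Ab_i)$ for some $1\leq i\leq n$.

\noindent b) If $B^*\supseteq B$, $\nu\ind_B B^*$, and $b_0,\dots,b_n$ is a Morley sequence of $s$ over
$B^*\cup A$, then $U(b_0/B^*b_1\dots b_n)=4$.
\end{lemma}

\proof Write $g=(g_1,g_2)$. Let $x\models p|A$, and choose $u,v$ with $(x,u)\models G_1|A$ and
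$(x,v)\models G_2|A$. By Lemma \ref{interpolation}, applied to $G_1$ and to $G_2$, the elements $x,u,v$
are independent over $B$. So we can choose $y$ with $P=(x,u,v,y)\models F|B$. Note that
$P\in acl(Bgx)$.

Let $m\leq n+1$, and let $P_i=(x_i,u_i,v_i,y_i)$, for $1\leq i\leq m$, be independent realizations of
$tp(P/A)$. By Lemma \ref{interpolation}, the $u_i$ are independent realizations of $p$ over
$B\bar xg_2$, and the $v_i$ are independent realizations of $p$ over $B\bar xg_1$. Therefore
$$P_1,\dots,P_m\ \mbox{are independent realizations of}\ F|B.\eqno(1)$$
In particular $y_1\neq y_2$, so $y\notin A$. Write $P=(z_1,z_2,z_3,z_4)$. Then each $z_j$ realizes
$p|A$ and is interalgebraic with $x$ over $Bg$.

Choose $W=(w_1,\dots,w_4)$ with $(z_j,w_j)\models H_j|A$ for each $j$. Let $(P_i,W_i)$, for
$1\leq i\leq m$, be independent realizations of $tp(PW/A)$. We write $z_{ij},w_{ij}$ for their
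coordinates and $\bar z_j,\bar w_j$ for the columns $(z_{ij})_{1\leq i\leq m}$,
$(w_{ij})_{1\leq i\leq m}$. Put
$$E=acl(Bg\bar x),\qquad A_j=acl(Eh_j).$$
Then $E$ contains the $P_i$, we have $h_1\dots h_4\ind_B E$, and $A_1,\dots,A_4$ are independent over
$E$. Also $\bar w_j\subseteq A_j$. By Lemma \ref{interpolation},
$$\bar w_j\ \mbox{is a Morley sequence of}\ p\ \mbox{over}\ E,\ \ \mbox{and}\
h_j\notin acl(E\bar w_j)\ \mbox{if}\ m\leq n.\eqno(2)$$
So the $4m$ elements $w_{ij}$ are independent over $E$, and hence over $B$.

Taking $m=1$, we see that $W\models p^{(4)}|B$. So there is $b\models tp(b^*/B)$ that is interalgebraic
with $W$ over $B$. Let $s$ be the global non-forking extension of $tp(b/A)$. Since $b$ is
interalgebraic with $x$ over $A$, the type $s$ is minimal and non-orthogonal to $p$. Every realization
$b_i$ of $s|A$ extends to a realization $(P_i,W_i,b_i)$ of $tp(PWb/A)$.

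In the situation of b), the codes have the same ranks over $B^*$ and remain independent. So the above
computation, with $m=n+1$, is valid over $acl(B^*)$. It shows that the $4(n+1)$ coordinates of
$W_0,\dots,W_n$ are independent over $B^*$. This proves b).

We turn to a). Extend each of $b_0,\dots,b_n$ to a realization $(P_i,W_i,b_i)$ of $tp(PWb/A)$. We use
the notation above with $m=n$, so that the columns and $E$ involve only the indices $1,\dots,n$. The
hypothesis says that $W_0\in acl(B\bar w_1\dots\bar w_4)$.

\begin{subclaim}\label{coordinatewise}
$z_{0j}\in acl(B\bar z_j)$ for each $j$.
\end{subclaim}

\proof Put $K_j=acl(E\bar w_j)\subseteq A_j$ and $K=acl(K_1\cup\dots\cup K_4)$. The independence of the
$A_j$ over $E$ gives
$$h_j\ind_{K_j}K,\qquad h_1\ind_K h_2,\qquad K_1\cap K_2=E.$$
We have $W_0\in K$. For each $j$, the element $x_0$ is interalgebraic with $z_{0j}$ over $Bg$, and
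$z_{0j}\in acl(Bh_jw_{0j})$. So $x_0\in acl(Kh_1)\cap acl(Kh_2)=K$. Hence $(z_{0j},w_{0j})\in K$ for
each $j$.

Suppose $z_{0j}\notin K_j$. As $h_j\ind_{K_j}K$, we get $z_{0j}\notin acl(K_jh_j)$. So the pair
$(z_{0j},w_{0j})$ realizes $H_j|K_jh_j$. This pair is independent from $h_j$ over $K_j$, so $H_j$ is
based on $K_j$. Then $h_j\in K_j$, contradicting (2). Thus $z_{0j}\in K_j$, and so $x_0\in K_j$, for
every $j$. It follows that $x_0\in E$, whence $P_0\in E$ and $w_{0j}\in A_j$.

By (2), the entries of the columns $\bar w_l$ with $l\neq j$ are independent realizations of $p$ over
$A_j$. Both $w_{0j}$ and $\bar w_j$ lie in $A_j$, and $w_{0j}\in acl(B\bar w_1\dots\bar w_4)$. So
$w_{0j}\in acl(B\bar w_j)$. Therefore
$$z_{0j}\in acl(Bh_j\bar w_j)=acl(Bh_j\bar z_j).$$
Finally, $z_{0j}$ and $\bar z_j$ lie in $E$ and $h_j\ind_B E$, so $z_{0j}\in acl(B\bar z_j)$.\qed

Let $S\subseteq\{1,\dots,n\}$ be minimal such that $x_0\in acl(A\cup\{x_i\mid i\in S\})$. It is enough
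to prove that $|S|\leq 1$. Suppose not; say $1,2\in S$. Each $z_{ij}$ is interalgebraic with $x_i$ over
$A$. Also $z_{0j}\bar z_j\ind_B A$, by Subclaim \ref{coordinatewise}. So for each $j$, the set $S$ is
minimal such that $z_{0j}\in acl(B\cup\{z_{ij}\mid i\in S\})$. Put $D=B\cup\{P_3,\dots,P_n\}$. By
exchange,
$$\mbox{each of}\ z_{0j},z_{1j},z_{2j}\ \mbox{is algebraic over}\ D\ \mbox{and the other two}.\eqno(3)$$
Write $e_i=(u_i,v_i)$, and put
$$Z=acl(De_1e_2x_2y_2),\qquad Z'=acl(De_1x_2y_2).$$
By (1) we have $x_1\notin Z$. So by (3) we have $x_0\notin Z$ and $e_0\in Z$. Hence $tp(x_0y_0/Z)$ is
the non-forking extension of the plane curve $stp(x_0y_0/Be_0)$.

On the other hand, $x_1\in acl(Dx_0x_2)$, $y_1\in acl(Be_1x_1)$ and $y_0\in acl(Dy_1y_2)$. So
$y_0\in acl(Z'x_0)$, and $U(x_0y_0/Z')=1$. Thus the curve is based on $Z'$, and $e_0\in Z'$ by $(*)$.
By (3), $e_2\in Z'$. But $P_2\ind_B De_1$ by (1), so $e_2\in acl(Bx_2y_2)$. This gives
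$U(P_2/B)\leq 2$, contradicting $(*)$.\qed

\section{The Theorem}

We begin by expressing non-triviality and non-orthogonality through countably many conditions.

\begin{definition}\em
Let $n\geq 2$ and $\bar x=(x_1,\dots,x_n)$. Let $\phi(x_0;\bar x)$ and $\theta(x_0;\bar x,\bar x')$ be
$L$-formulas that have boundedly many solutions in $x_0$, where $\bar x'$ also has length $n$. We call
them \emph{tests of length} $n$.

\noindent 1) A global type $t$ is \emph{$\phi$-dependent} if the following is consistent:
$$t^{(n)}(\bar x)\ \cup\ \bigcup_{i=1}^n t^{(2)}(x_0,x_i)\ \cup\ \{\phi(x_0;\bar x)\}.$$

\noindent 2) A pair $(t,t')$ of global types is \emph{$\theta$-linked} if the following is consistent:
$$t^{(n+1)}(x_0,\bar x)\ \cup\ (t^{(n)}\otimes t'^{(n)})(\bar x,\bar x')\ \cup\
\{\theta(x_0;\bar x,\bar x')\}.$$
\end{definition}

\begin{lemma}\label{tests}
Let $s,s'$ be minimal types based on $A,A'$ respectively.

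\noindent 1) If $s$ is non-trivial, it is $\phi$-dependent for some test $\phi$.

\noindent 2) If $s$ and $s'$ are non-orthogonal, $(s,s')$ is $\theta$-linked for some test $\theta$.

\noindent 3) If $s$ is not $\phi$-dependent, there is $X\in s|A$ such that no non-algebraic type
containing $X$ is $\phi$-dependent.

\noindent 4) If $(s,s')$ is not $\theta$-linked, there are $X\in s|A$ and $X'\in s'|A'$ such that no
pair of non-algebraic types containing $X$ and $X'$ respectively is $\theta$-linked.
\end{lemma}

\proof 1) Let $C=Cb(s)$. There are a Morley sequence $b_1,\dots,b_m$ of $s$ over $C$ and an element
$b_0\in acl(Cb_1\dots b_m)$ that realizes $s|Cb_i$ for each $1\leq i\leq m$. Continue the sequence by an
infinite Morley sequence of $s$ over $Cb_0\dots b_m$. By Fact \ref{standard}(1),
$b_0\in acl(b_1\dots b_n)$ for some $n\geq m$. Let $\phi$ witness this. A global non-forking extension
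of $tp(b_0\dots b_n/C)$ shows that $s$ is $\phi$-dependent.

2) Let $C=Cb(s)\cup Cb(s')$. By Fact \ref{standard}(2) there are finite Morley sequences $\bar a$ of $s$
and $\bar a'$ of $s'$ over $C$ that are dependent over $C$. Let $b_0$ be the first entry of $\bar a$
that forks with $\bar a'$ over $C$ and the preceding entries, and let $\bar b$ list the preceding
entries. Then $\bar b\ind_C\bar a'$ and $b_0\in acl(C\bar b\bar a')$. Lengthen $\bar b$ and $\bar a'$ by
independent generic realizations of $s$ and of $s'$. By Fact \ref{standard}(1), once they have a large
enough common length, $b_0$ is algebraic over them alone. Conclude as in 1).

For 3) and 4), the inconsistency involves finitely many formulas. Apply Lemma \ref{continuity} to each
of them and intersect the resulting sets.\qed

\begin{theorem}\label{main}
Let $T$ be a countable stable theory, and let $p(x)$ be a minimal type that is not locally modular and
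does not have Morley rank 1. Assume:\\
1) $M_0$ is an $\aleph_1$-saturated model on which $p$ is based.\\
2) $M_1,M_2$ are extensions of $M_0$, independent over $M_0$, each containing an uncountable Morley
sequence of $p$ over $M_0$.\\
3) $N$ is an $\aleph_1$-saturated model containing $M_1\cup M_2$.\\
Let $\YY$ be the closure in $S_x(N)$ of the set of minimal types that are non-orthogonal to $p$. Then
comeagre many types in $\YY$ are minimal, trivial, and orthogonal to both $M_1$ and $M_2$.
\end{theorem}

\proof The space $\YY$ is compact Hausdorff, contains $p$, and consists of non-algebraic types. By
saturation we may assume that the set $B_0$ of Section 3 lies in $M_0$. For $i=1,2$ fix
$\sigma_i\in Aut(\CC/M_i)$ with $\sigma_i(N)\ind_{M_i}N$.

\begin{subclaim}\label{fresh}
For every countable $B\subseteq N$, there are arbitrarily long finite tuples in $N$ that are Morley
sequences of $p$ both over $M_1\cup B$ and over $M_2\cup B$.
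\end{subclaim}

\proof By iteration, it suffices to find one element of $N$ that realizes $p$ over both sets. The
uncountable Morley sequence in $M_1$ is a Morley sequence over $M_2$. By local character, it becomes a
Morley sequence over $M_2\cup B$ after countably many terms are removed. The same is true with $M_1$
and $M_2$ interchanged. So there are $x\in M_1$ realizing $p|(M_2\cup B)$ and $u,v\in M_2$ with
$(u,v)\models p^{(2)}|(M_1\cup B)$.

Choose $y$ with $(x,u,v,y)\models F|B_0$. Then $y\in N$. Since $x\in acl(B_0uvy)$, we have
$y\notin acl(M_2\cup B)$. Since $uvy$ is independent from $M_1\cup B$ over $B_0x$, and
$y\notin acl(B_0x)$, we have $y\notin acl(M_1\cup B)$.\qed

\begin{subclaim}\label{dense}
Let $n\geq 2$. Every non-empty open subset of $\YY$ contains a minimal type $s$ such that, for all tests
$\phi,\theta$ of length $n$ and for $i=1,2$, the type $s$ is not $\phi$-dependent and the pair
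$(s,\sigma_i(s))$ is not $\theta$-linked.
\end{subclaim}

\proof We may assume the open set is given by an $N$-definable set $X$. Then $X$ belongs to a minimal
type non-orthogonal to $p$. By Lemma \ref{embedding} there is a countable $B=acl(B)\supseteq B_0$, over
which $X$ is defined, such that some $b^*\in X$ is interalgebraic over $B$ with four independent
realizations of $p|B$. By saturation we may take $B\subseteq N$.

By Fact \ref{pseudolinear}, there are six plane curves as in Lemma \ref{twist}. Their tuple of codes
$\nu$ is algebraic over $B$ and a finite Morley sequence of $p$ over $B$. Using an automorphism over
$B$, we may take this sequence to be as in Subclaim \ref{fresh}. Then $A=acl(B\nu)\subseteq N$, and
$\nu\ind_B M_i$ for $i=1,2$. Let $s$ be the type given by Lemma \ref{twist}. It lies in $\YY$ and
contains $X$. By part a) of the lemma, $s$ is not $\phi$-dependent for any test $\phi$ of length $n$.

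Let $\sigma=\sigma_i$, and suppose $(s,\sigma(s))$ is $\theta$-linked for a test $\theta$ of length $n$.
Let $b_0,\bar b,\bar b'$ realize the restriction of the corresponding partial type to
$N\cup\sigma(N)$. Put $B^*=B\cup\sigma(N)$. From $\nu\ind_B M_i$ and $B\nu\ind_{M_i}\sigma(N)$ we get
$\nu\ind_B B^*$. So $U(b_0/B^*\bar b)=4$ by part b) of the lemma.

On the other hand, $\sigma(s)$ is based on $\sigma(N)$, so $\bar b'\ind_{\sigma(N)}N\bar b$. Hence
$\bar b'\ind_{B^*\bar b}A$. As $b_0\in acl(\bar b\bar b')$, we get $b_0\ind_{B^*\bar b}A$. But $b_0$
realizes $s$ over $B^*\cup A\cup\bar b$, so $U(b_0/B^*\bar b)=1$. This is a contradiction.\qed

We now define countably many open subsets of $\YY$. Each consists of the types that contain an
$N$-definable set $X$ with the stated property.

\medskip
\noindent $\OO_\delta$, for $\delta(x,y)\in L$: every instance of $\delta$ defines a finite or a
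cofinite subset of $X$.

\noindent $\OO'_\phi$, for a test $\phi$: no non-algebraic type containing $X$ is $\phi$-dependent.

\noindent $\OO^i_\theta$, for a test $\theta$ and $i=1,2$: for no non-algebraic $t$ containing $X$ is
$(t,\sigma_i(t))$ $\theta$-linked.
\medskip

By definability of types and compactness, as in the proof of Lemma \ref{continuity}, every minimal type
in $\YY$ lies in $\OO_\delta$. So $\OO_\delta$ is dense. The set $\OO'_\phi$ is dense by Subclaim
\ref{dense} and Lemma \ref{tests}(3). For $\OO^i_\theta$, take $s$ as in Subclaim \ref{dense}. Lemma
\ref{tests}(4) gives $X\in s|N$ and $X'\in\sigma_i(s)|\sigma_i(N)$, and the set
$X\cap\sigma_i^{-1}(X')$ shows that $s\in\OO^i_\theta$. So $\OO^i_\theta$ is dense too.

Let $t$ lie in all these sets. Since $t\in\OO_\delta$ for every $\delta$, the type $t|N$ has only one
non-algebraic global extension. So $t$ is minimal. By Lemma \ref{tests}(1) it is trivial. By Lemma
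\ref{tests}(2) it is orthogonal to $\sigma_1(t)$ and to $\sigma_2(t)$. By Fact \ref{standard}(3) it is
orthogonal to $M_1$ and to $M_2$.\qed

\section{Applications}

\subsection{A trichotomy for countable stable theories}

\begin{theorem}\label{trichotomy}
Let $T$ be a countable stable theory, and let $p$ be a minimal type. Then one of the following holds.

\noindent 1) $p$ is locally modular.

\noindent 2) $p$ has Morley rank 1.

\noindent 3) $T$ has DOP, and every definable set in $p$ belongs to a trivial minimal type that
witnesses DOP.
\end{theorem}

\proof Assume 1) and 2) fail, and let $X\in p$. Choose $\aleph_1$-saturated models $M_0,M_1,M_2$ as in
Theorem \ref{main}, with $X$ defined over $M_0$. Let $N$ be $\aleph_1$-prime over $M_1\cup M_2$. The
types in $\YY$ that contain $X$ form a non-empty open set. By the Baire category theorem, this set
meets the comeagre set of Theorem \ref{main}.\qed

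\begin{corollary}\label{buechler}
Let $T$ be a countable stable theory that has NDOP or has no trivial minimal type. Then every minimal
type is locally modular or has Morley rank 1.
\end{corollary}

In particular, Buechler's dichotomy holds in every countable non-multidimensional stable theory. The
next consequence requires no additional hypothesis.

\begin{corollary}\label{absolute}
Let $T$ be a countable stable theory. Every infinite definable set contains a strongly minimal set or
belongs to a locally modular minimal type. Consequently $T$ has a trivial minimal type, or interprets
an infinite abelian group, or interprets a strongly minimal set.
\end{corollary}

\proof In a stable theory, every infinite definable set $X$ belongs to some minimal type $p$. Apply
Theorem \ref{trichotomy} to $p$, noting that trivial types are locally modular. For the last statement,
a non-trivial locally modular minimal type yields an infinite type-definable abelian group ([H0]; see
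[P, Chapter 5]). Such a group is contained in a definable abelian group [H1].\qed

\subsection{Types of finite rank and fields}

\begin{corollary}
Let $T$ be a countable stable theory with NDOP in which every strongly minimal set is locally modular.
Then every type of finite $U$-rank is 1-based.
\end{corollary}

\proof By Corollary \ref{buechler}, every minimal type is locally modular, and hence 1-based. A type of
finite $U$-rank is analysable in minimal types, and a type analysable in 1-based types is 1-based
[W].\qed

\begin{corollary}\label{fields}
Let $T$ be a countable stable theory, and let $k$ be a type-definable field of $U$-rank 1 that is not
definable. Then $T$ has DOP, and every definable set containing $k$ belongs to a trivial minimal type.
\end{corollary}

\proof The generic type $p$ of $k$ is minimal, and it is the only non-algebraic global type in $k$. A
line $y=ax+b$ with $(a,b)$ generic is a plane curve of rank 2. So $p$ is not locally modular, by Fact
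\ref{pseudolinear}.

Suppose $p$ contains a strongly minimal set $D$. Then $k\setminus D$ is finite. The additive group of
$k$ is an intersection of definable groups [H1]. By compactness, one of them, $G$, is contained in the
union of $D$ and a finite set. So $G$ is strongly minimal and has no proper infinite definable
subgroup. Hence $k=G$ is definable, a contradiction. Thus alternative 3) of Theorem \ref{trichotomy}
holds.\qed

\begin{remark}\em
Corollary \ref{fields} applies to $k=\bigcap_n K^{\ell^n}$, where $K$ is separably closed of finite
non-zero degree of imperfection. So the third alternative of Theorem \ref{trichotomy} cannot be
omitted, and we recover the theorem of [CCSSW] that these fields have DOP. The corollary also shows
that DOP and the existence of trivial minimal types persist in every countable stable expansion of $K$
in which $k$ keeps $U$-rank 1.
\end{remark}

\begin{thebibliography}{CCSSW}

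\bibitem[B]{B} S. Buechler, The geometry of weakly minimal types, J. Symbolic Logic 50 (1985),
1044--1053.

\bibitem[CCSSW]{CCSSW} Z. Chatzidakis, G. Cherlin, S. Shelah, G. Srour and C. Wood, Orthogonality of
types in separably closed fields, in: Classification Theory (Chicago, 1985), Lecture Notes in Math.
1292, Springer, 1987, 72--88.

\bibitem[CW]{CW} Z. Chatzidakis and C. Wood, Minimal types in separably closed fields, J. Symbolic
Logic 65 (2000), 1443--1450.

\bibitem[H0]{H0} E. Hrushovski, Locally modular regular types, in: Classification Theory (Chicago,
1985), Lecture Notes in Math. 1292, Springer, 1987, 132--164.

\bibitem[H1]{H1} E. Hrushovski, Unidimensional theories are superstable, Ann. Pure Appl. Logic 50
(1990), 117--138.

\bibitem[HP]{HP} E. Hrushovski and A. Pillay, Weakly normal groups, in: Logic Colloquium '85,
North-Holland, 1987, 233--244.

\bibitem[HS]{HS} E. Hrushovski and S. Shelah, A dichotomy theorem for regular types, Ann. Pure Appl.
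Logic 45 (1989), 157--169.

\bibitem[P]{P} A. Pillay, Geometric Stability Theory, Oxford University Press, 1996.

\bibitem[S0]{S0} Z. Shami, A model theoretic Baire category theorem for simple theories and its
applications, Fund. Math. 220 (2013); arXiv:0912.2591.

\bibitem[S1]{S1} Z. Shami, Countable hypersimple unidimensional theories, J. London Math. Soc. 83
(2011), 309--332.

\bibitem[S2]{S2} Z. Shami, A dichotomy for $D$-rank 1 types in simple theories, arXiv:1311.4053.

\bibitem[Sh]{Sh} S. Shelah, Classification Theory, revised edition, North-Holland, 1990.

\bibitem[W]{W} F. O. Wagner, Some remarks on one-basedness, J. Symbolic Logic 69 (2004), 34--38.

\end{thebibliography}

\end{document}
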